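\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\begin{frontmatter}

\title{Modulation instability, dispersive focusing and vibration localisation of optimal order in a cyclic chain of Duffing oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulation instability can localise vibrations in perfectly cyclic structures, and amplification factors between two and five have been linked to breathers of the nonlinear Schr\"odinger equation. We ask how large the amplification can become in the full system, a ring of $N$ undamped Duffing oscillators, for exact solutions that grow out of an infinitesimal perturbation of a travelling wave. Energy conservation limits the factor to order $\sqrt N$. We prove that this order is attained: for weak coupling and $N$ divisible by four, the instability brings more than one fifth of the energy of the whole ring onto one oscillator. For arbitrary coupling and all large $N$, we prove an amplification of at least $N^{1/4-\delta}$ for every $\delta>0$, rising to $N^{1/2-\delta}$ when the coupling is below $1/N$. In both cases the instability fills a broad band of modes, which linear dispersion then focuses. Under arbitrarily small random perturbations, such events recur indefinitely with positive probability.
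\end{abstract}

\end{frontmatter}

\section{Introduction}

The life of a bladed disk is governed by its most strongly vibrating sector. Engineers therefore want to know how far one sector can exceed a response that is uniform around the structure. In the linear theory the excess is caused by mistuning \cite{Hodges}, and Whitehead's classical estimate for $N$ blades is the factor $(1+\sqrt N)/2$ \cite{Whitehead}.

Nonlinear structures can localise vibrations without any disorder. Modulation instability has long been recognised as a route to energy localisation in lattices \cite{Kivshar,Daumont}, and discrete rogue waves have been proposed as energy concentrators \cite{Bludov}. For cyclic chains of Duffing oscillators, envelope solitons were studied in Ref.~\cite{Grolet}. Fontanela et al.~\cite{Fontanela} then used breathers of the Nonlinear Schr\"odinger Equation (NLSE) as initial conditions for a ring of 100 oscillators. They observed amplification factors of about 1.98, 3.03 and 4.4.

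Within the NLSE much more is known. The rational breather of order $j$ has height $2j+1$ \cite{Akhmediev,Wang}, and the peak-height formula for superposed Akhmediev breathers gives a height proportional to the number of unstable modes \cite{Chin}. Approximation theorems transfer NLSE solutions to oscillator chains \cite{Giannoulis} and, recently, Akhmediev breathers to the Klein--Gordon equation \cite{Schneider}. In these theorems, however, the envelope and the slow time interval are fixed before the amplitude tends to zero. They give no rate at which the amplification may grow with the size of a structure. For water waves, the amplification along the unstable manifold of a plane wave has been computed in the Dysthe model \cite{Andrade}. We are not aware of an earlier lower bound that grows as a power of $N$ for a non-integrable ring.

The present paper proves such bounds for the model of Ref.~\cite{Fontanela}, including one of the largest possible order, $\sqrt N$. The solutions are exact and are not NLSE breathers. We choose carrier waves for which many sidebands are unstable while their linear frequencies remain widely spread. The instability supplies these sidebands with energy, and dispersion brings them into phase for a very short time.

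Several ingredients are known. Dispersive focusing is a classical rogue wave mechanism \cite{Kharif}, and odd-order dispersion is known not to affect the modulation gain \cite{Cavalcanti}. The degeneracy of pairs with total wave number $\pi$ in a cosine band also underlies Yang's $\eta$ pairing \cite{Yang}. Pump depletion by a single pair of sidebands was solved in Ref.~\cite{Cappellini}. We also use standard averaging and invariant manifold arguments \cite{Hale}, Lyapunov's exponential series, and space-time Fourier estimates in the spirit of Ref.~\cite{Bourgain}. The new step is the nonlinear control of a number of sidebands that grows with $N$.

Section~\ref{Sec:Model} describes the model and states the two results, which are derived in Sec.~\ref{Sec:Sol}. Random perturbations are discussed in Sec.~\ref{Sec:Rand} and open questions in Sec.~\ref{Sec:Con}. A counting estimate is proved in the Appendix.

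\section{The model and solution methods}\label{Sec:Model}

We consider $N$ identical hardening oscillators on a ring,
\[
\ddot u_n+\omega_0^2u_n+\xi u_n^3-\omega_c^2(u_{n-1}+u_{n+1}-2u_n)=0,\qquad \xi>0,\quad u_{n+N}=u_n .
\]
After rescaling time and displacement, the equation reads
\begin{equation}\label{Eq:Mot}
\ddot u_n+u_n-c(u_{n-1}+u_{n+1})+u_n^3=0,\qquad c=\frac{\omega_c^2}{\omega_0^2+2\omega_c^2}.
\end{equation}
We fix $c_1<1/2$ and assume $0<c\le c_1$. The example of Ref.~\cite{Fontanela} has $c=1/3$. Solutions exist for all time, since the energy
\[
E=\sum_n\Big(\tfrac12\dot u_n^2+\tfrac12u_n^2-c\,u_nu_{n+1}+\tfrac14u_n^4\Big)
\]
is conserved and coercive.

Wave numbers are measured in radians per oscillator, so that they belong to $(2\pi/N)\mathbb Z$. The dispersion relation and its curvature are
\[
\Omega(p)=\sqrt{1-2c\cos p},\qquad \Omega''(p)=\frac{c(\cos p-c\cos^2p-c)}{\Omega(p)^3}.
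\]
The boundary between the defocusing and focusing ranges is the inflection point $p_c\in(0,\pi/2)$, where $\cos p_c=2c/(1+\sqrt{1-4c^2})$.

Small travelling waves $u_n=U(\theta)$, with $\theta=kn-\omega t$, are well known \cite{Iooss}. We recall their construction in the space $\mathcal W$ of series $W=\sum_{m\text{ odd}}W_me^{im\theta}$, with norm $\|W\|=\sum|W_m|$. The real coefficients $U_m=U_{-m}$ must satisfy
\[
(\Omega(mk)^2-m^2\omega^2)U_m+(U^3)_m=0.
\]
Since $|\sin mx|\le|m\sin x|$, we have
\begin{equation}\label{Eq:Nonres}
m^2\Omega(k)^2-\Omega(mk)^2\ge(m^2-1)(1-2c).
\end{equation}
Setting $U_1=\epsilon$, the contraction principle therefore determines first the harmonics $|m|\ge3$ and then $\omega$. Uniformly in $k$ and $c$,
\begin{equation}\label{Eq:Wave}
U=2\epsilon\cos\theta+O(\epsilon^3),\qquad \omega=\Omega(k)+g+O(\epsilon^4),\qquad g=\frac{3\epsilon^2}{2\Omega(k)}.
\end{equation}

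We say that a solution \emph{emerges} from this wave if $u_n(t)-U(kn-\omega t)$ and its time derivative tend to zero as $t\to-\infty$. Its amplification factor is
\[
\mathcal A=\sup_{n,t}|u_n(t)|\,/\max|U|.
\]
The limit $t\to-\infty$ matters here. A small perturbation of fixed size can be focused even by a linear chain, whereas an emerging solution owes all of its modulation to the instability.

An emerging solution has the energy of the wave, $E=2N\epsilon^2\Omega(k)^2(1+O(\epsilon^2))$. Since $E\ge(1-2c)u_n^2/2$, it follows that
\begin{equation}\label{Eq:Upper}
\mathcal A\le\sqrt{\frac{1+2c}{1-2c}}\;\sqrt N\,(1+O(\epsilon^2)).
\end{equation}
The first result shows that this bound has the correct order.

\begin{theorem}\label{Thm:1}
Let $N\ge8$ be divisible by four. There is $c_N>0$ such that, for every $c\in(0,c_N)$, a solution of Eq.~(\ref{Eq:Mot}) emerges from a wave with $k=\pi/2$ and $\epsilon\le c$ and satisfies
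\[
\mathcal A>\sqrt{N/5}.
\]
At some instant, $\frac12(u_0^2+\dot u_0^2)>E/5$.
\end{theorem}

The second result covers every coupling and needs no divisibility condition.

\begin{theorem}\label{Thm:2}
Let $\delta>0$. For all $N\ge N_0(c_1,\delta)$ and every $c\in(0,c_1]$, a solution of Eq.~(\ref{Eq:Mot}) emerges from a wave with $2\pi/N\le k-p_c<4\pi/N$ and $\epsilon\le1/N$ and satisfies
\[
\mathcal A\ge N^{-\delta}\min\{N^{1/2},(N/c)^{1/4}\}.
\]
\end{theorem}

For $c\le1/N$, the exponent $1/2$ in Theorem~\ref{Thm:2} is sharp by Eq.~(\ref{Eq:Upper}).

\section{Nonlinear solutions}\label{Sec:Sol}

The first two subsections prove Theorem~\ref{Thm:1}, with $N$ fixed and $c\to0$. The last two prove Theorem~\ref{Thm:2}, with $N\to\infty$.

\subsection{Resonant sidebands}

Let $k=\pi/2$, let $K$ be the largest odd integer not exceeding $N/4$, and set
\[
\beta=\frac43-\frac{2}{3K},\qquad \epsilon=\frac{c}{\sqrt{3\beta}},\qquad g=\frac{c^2}{2\beta},\qquad T=gt.
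\]
Modal amplitudes $A_p=a_pe^{-i(\omega-c\cos p)t}$ are defined by
\[
u_n=\epsilon\sum_p\Omega(p)^{-1/2}A_pe^{ipn}+c.c.,\qquad
\dot u_n=-i\epsilon\sum_p\Omega(p)^{1/2}A_pe^{ipn}+c.c.,
\]
where $p$ runs over the $N$ wave numbers modulo $2\pi$. Equation~(\ref{Eq:Mot}) is then equivalent to
\[
i\dot A_p=\Omega(p)A_p+\frac{1}{2\epsilon N\Omega(p)^{1/2}}\sum_nu_n^3e^{-ipn}.
\]
In the equation for $a_p$, the linear coefficient is
\[
\Omega(p)-\omega+c\cos p=-g(1+\beta\cos^2p+O(c)).
\]
A monomial $a_{p_1}a_{p_2}\bar a_{p_3}$ with $p_1+p_2=p_3+p=:P$ has coefficient $g(1+O(c))$ and oscillates in $t$ with frequency
\[
c(\cos p_1+\cos p_2-\cos p_3-\cos p)=2c\cos\tfrac P2\,\big[\cos(p_1-\tfrac P2)-\cos(p-\tfrac P2)\big].
\]
This vanishes exactly when $\{p_1,p_2\}=\{p_3,p\}$ or $P\equiv\pi$. All other cubic monomials have frequencies close to $\pm2$ or $\pm4$. With a prime denoting $d/dT$, the system thus has the form
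\begin{equation}\label{Eq:Osc}
a'=f(a)+\sum_lf_l(a)e^{i\nu_lT}+O(c).
\end{equation}
The sum is finite, $f$ and $f_l$ are polynomials in $a$ and $\bar a$, and $1/\nu_l=O(c)$. The remainder is $O(c)$ in $C^1$ on bounded sets of $a$, uniformly in $T$.

The resonant system $a'=f(a)$ conserves $\sum|a_p|^2$. We write $\Delta=\sum_pa_pa_{\pi-p}$ and count each resonant monomial once. On $\sum|a_p|^2=1$ this gives
\[
ia_p'=\big(1-\beta\cos^2p-|a_p|^2-2|a_{\pi-p}|^2\big)a_p+\Delta\bar a_{\pi-p},\qquad p\ne\pm\pi/2,
\]
while $ia_p'=(1-2|a_p|^2)a_p+\Delta\bar a_p$ for $p=\pm\pi/2$. The travelling wave corresponds to the equilibrium $a^*$ with $a^*_{\pi/2}=1$ and all other components zero.

Let $p_1,\dots,p_K$ now denote the wave numbers with $|p|\le\pi(K-1)/N$. The subspace on which $a_{\pi/2}=b_0$, $a_{p_j}=a_{\pi-p_j}=b_j/\sqrt2$, and all other amplitudes vanish is invariant. On it,
\begin{equation}\label{Eq:Red}
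ib_0'=(1-2|b_0|^2)b_0+\Delta\bar b_0,\qquad
ib_j'=\big(1-d_j-\tfrac32|b_j|^2\big)b_j+\Delta\bar b_j,
\end{equation}
with $\Delta=b_0^2+\sum_{j\ge1}b_j^2$ and $d_j=\beta\cos^2p_j$. Since $|p_j|\le\frac\pi4-\frac{\pi}{4K}$, we have $\cos^2p_j\ge\frac12(1+\sin\frac{\pi}{2K})\ge\frac12(1+\frac1K)$. Hence
\begin{equation}\label{Eq:Det}
\frac23\le d_j\le\frac43-\frac2{3K}.
\end{equation}

\subsection{Energy localisation}

We now construct a solution of Eq.~(\ref{Eq:Red}) in which all $K$ pairs receive the same share of the energy, with nearly equal phases. Write
\[
b_0=\sqrt{1-y}\,e^{i\psi},\qquad b_j=\sqrt{y_j}\,e^{i(\psi-\pi/4-x_j/2)},\qquad y=\sum_{j=1}^Ky_j .
\]
Then $\Delta e^{-2i\psi}=1-y-i\sum_ly_le^{-ix_l}$, and Eq.~(\ref{Eq:Red}) becomes
\begin{align}
y_j'&=2y_j\Big[(1-y)\cos x_j+\sum_ly_l\sin(x_j-x_l)\Big],\label{Eq:y}\\
x_j'&=2\Big[e_j-(1-y)\sin x_j+\sum_ly_l\big(\cos(x_j-x_l)-1+\sin x_l\big)\Big].\label{Eq:x}
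\end{align}
Here $e_j=1-d_j-\frac32y_j$, and
\[
y'=2(1-y)\sum_ly_l\cos x_l,\qquad \psi'=\sum_ly_l\sin x_l-y.
\]
For the moment we replace $y_j$ by $\min\{y_j,4/(9K)\}$ in the definition of $e_j$. Equation~(\ref{Eq:Det}) then gives $|e_j|\le1/3$.

Firstly, the phases remain locked. For $0<y\le4/9$, define $X\in(0,\pi/4)$ by
\[
\sin X=\frac1{3(1-y)}\le\frac35 .
\]
We claim that the condition $\max_j|x_j|\le X$ is preserved as long as $y\le4/9$. While it holds, $y'\ge2y(1-y)\cos X$, and so $X'\ge2y\sin X$. If $x_j=X$, Eq.~(\ref{Eq:x}) gives $x_j'\le2y\sin X$. If $x_j=-X$, it gives $x_j'\ge-2y\sin X$, because for $|x|\le X$
\[
\cos(X+x)-1+\sin x+\sin X=2\sin\tfrac{X+x}2\,\big[\cos\tfrac{X-x}2-\sin\tfrac{X+x}2\big]\ge0.
\]
Both inequalities for $x_j'$ are strict when $|e_j|<1/3$, which proves the claim in that case. The general case follows by multiplying $e_j$ by a factor that increases to one.

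Secondly, every sideband grows. In the region $\max_j|x_j|\le X$, the bracket in Eq.~(\ref{Eq:y}) is at least
\[
(1-y)\cos x_j+y\sin(x_j-X)\ge\cos x_j\,(1-y-2y\sin X)\ge\frac45\Big(\frac59-\frac8{15}\Big)=\frac4{225}.
\]
Therefore
\begin{equation}\label{Eq:Grow}
y_j'\ge\tfrac8{225}\,y_j,\qquad y'\le2y.
\end{equation}

Thirdly, the final shares can be made equal. Start with all $x_j=0$ and a small value $y=y_*$, and stop when $y=4/9$. This defines a continuous map of the standard simplex into itself, from the initial to the final vector $(y_j/y)$. The map sends each face into itself, since $y_j=0$ is invariant. The straight-line homotopy to the identity thus preserves the boundary, so the map has degree one and is onto.

We choose the initial vector for which every $y_j$ ends at $4/(9K)$. By Eq.~(\ref{Eq:Grow}), $y_j$ never exceeded this value, so the modification of $e_j$ was never active.

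We place the stopping time at $T=0$ and let $y_*\to0$. The starting time tends to $-\infty$ by Eq.~(\ref{Eq:Grow}), and the final phases converge along a subsequence. The limit solves Eqs.~(\ref{Eq:y}) and (\ref{Eq:x}) for all $T\le0$, with
\[
y(T)\le\tfrac49e^{8T/225},\qquad y_j(0)=\frac4{9K},\qquad \cos^2\frac{x_j(0)}2\ge\frac9{10}.
\]
Since $\psi'=O(y)$, we may normalise $\psi(-\infty)=0$. We obtain a solution $a^*+z_0(T)$ of the resonant system in which $z_0$ decays exponentially as $T\to-\infty$. At $T=0$, projection on the direction $e^{i(\psi-\pi/4)}$ yields
\begin{equation}\label{Eq:Peak}
\Big|\sum_pa_p\Big|=\Big|b_0+\sqrt2\sum_{j=1}^Kb_j\Big|\ge\sqrt{\frac5{18}}+\sqrt{\frac{4K}5}>\sqrt{\frac N5}.
\end{equation}
The last step uses $4K\ge N-4$ and $\sqrt{8/5}-\sqrt{4/5}<\sqrt{5/18}$.

It remains to return to the full system. The substitution $\tilde a=a-\sum_lf_l(a)e^{i\nu_lT}/(i\nu_l)$ is $O(c)$-close to the identity and removes the oscillating terms from Eq.~(\ref{Eq:Osc}). By Eq.~(\ref{Eq:Wave}), the exact wave has $\tilde a=a^*+O(c)$ for all $T$. The deviation $z$ of $\tilde a$ from the exact wave therefore obeys
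\[
z'=Jz+\mathcal N(z)+R_c(z,T),\qquad J=Df(a^*),\qquad \mathcal N(z)=f(a^*+z)-Jz .
\]
Here $R_c(0,T)=0$, and $R_c$ has Lipschitz constant $O(c)$ on bounded sets, uniformly in $T$.

Let $\Pi$ be the spectral projection of $J$ for the eigenvalues with positive real part. Choose $\gamma>0$ below these real parts and below the decay rate of $z_0$. For $T\le T_0<0$, the function $z_0$ is a fixed point of
\begin{align*}
z\mapsto{}& e^{J(T-T_0)}\Pi z_0(T_0)-\int_T^{T_0}e^{J(T-S)}\Pi\,\mathcal N(z(S))\,dS\\
&+\int_{-\infty}^Te^{J(T-S)}(1-\Pi)\,\mathcal N(z(S))\,dS .
\end{align*}
Since $\mathcal N(z)=O(|z|^2)$, this map is a contraction on a small ball in the norm $\sup_{T\le T_0}e^{-\gamma(T-T_0)}|z(T)|$. The ball contains $z_0$ in its interior once $T_0$ is sufficiently negative.

Adding $R_c$ to $\mathcal N$ changes the map and its Lipschitz constant by $O(c)$. The new fixed point is thus an emerging solution within $O(c)$ of $z_0$. By Gronwall's inequality it remains so on $[T_0,0]$.

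For $|t|\le2\pi$ this solution has
\[
u_0+i\dot u_0=2\epsilon\Big(e^{-it}\sum_pa_p(0)+O(c)\Big),
\]
while $E=2N\epsilon^2(1+O(c^2))$. The strict inequality in Eq.~(\ref{Eq:Peak}) proves Theorem~\ref{Thm:1}. For $N=100$ and small $c$, it guarantees $\mathcal A>4.99$, and for $N=500$ it guarantees $\mathcal A>10$.

\subsection{Modulation instability near zero dispersion}\label{Sec:MI}

For Theorem~\ref{Thm:2} we may assume $\delta<1/10$. From now on all estimates refer to $N\to\infty$ and are uniform in $c$. The notation $\lesssim$ hides constants that depend only on $c_1$ and $\delta$, and $\asymp$ denotes a two-sided bound.

The largest group velocity is $v=\Omega'(p_c)\asymp c$. Differentiating $\Omega\Omega'=c\sin p$ twice gives $\Omega'''(p_c)=-v$. For the carrier $k$ of the theorem, we have
\[
\kappa:=-\Omega''(k)\asymp c/N,\qquad c_g:=\Omega'(k)=v(1+O(N^{-2})).
\]
We choose the sideband offset $h$, the corresponding mode number $M$, and the wave amplitude through
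\begin{equation}\label{Eq:Scales}
h=\frac{\pi}{2\lceil N^\delta\max\{1,\sqrt{cN}\}\rceil},\qquad M=\frac{hN}{2\pi},\qquad g=\frac{\kappa h^2}2 .
\end{equation}
Then $M\asymp N^{-\delta}\min\{N,\sqrt{N/c}\}$, $cMh\lesssim N^{-2\delta}$ and $\epsilon\le1/N$.

With $q=2\pi j/N$, which is not reduced modulo $2\pi$, define the scaled frequencies
\[
\varphi_+(j)=\frac{\Omega(k+q)-\Omega(k)-c_gq}{g},\qquad\varphi_-(j)=-\varphi_+(-j).
\]
Let $\mathcal J=\mathbb Z$ if $c\le N^{-1/2}$, and let $\mathcal J=\{j\in\mathbb Z:|q|\le N^{-\delta}\}$ otherwise. For real $j$ within $O(M)$ of $\mathcal J$, and with $\rho=|\sin q|+h$, we have
\begin{equation}\label{Eq:Phi}
\varphi_\pm'=\frac\chi{h^2}\big[\cos q-1+o(\rho^2)\big],\qquad
\varphi_\pm''=-\frac{2\pi\chi}{Nh^2}\big[\sin q+o(\rho)\big],
\end{equation}
where the derivatives are taken in $j$ and $\chi=4\pi v/(N\kappa)\asymp1$.

To see this, note that $\Omega''(k+q)=-v[\sin q+o(\rho)]$. If $c>N^{-1/2}$, this is the Taylor expansion at $p_c$, because $q=o(1)$. If $c\le N^{-1/2}$, it follows from $\Omega''=c\cos p+O(c^2)$, $c=o(h)$ and $k=\pi/2+o(h)$. We then integrate from the nearest point at which $\Omega'=\pm v$. Its offset $q$ lies within $o(h)$ of a multiple of $\pi$, which gives the formula for $\varphi'_\pm$.

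In particular, $|\varphi_\pm(j)|\lesssim M$ for $|j|\le2M$. Moreover, $\Omega=1-c\cos p+O(c^2)$ with all derivatives, and $|\cos k|\lesssim c+1/N$. For $|j|\le2M$ the detuning is therefore
\begin{equation}\label{Eq:d}
d:=\frac{\varphi_--\varphi_+}2=\frac{\kappa q^2+O((c^2+c/N)q^4)}{2g}=\Big(\frac jM\Big)^2(1+o(1)).
\end{equation}

The perturbed wave $u_n=U(\theta)+\epsilon w_n$ satisfies
\begin{equation}\label{Eq:w}
\ddot w_n+w_n-c(w_{n-1}+w_{n+1})+3U^2w_n=-3\epsilon Uw_n^2-\epsilon^2w_n^3 .
\end{equation}
For $w_n=W(\theta)e^{iqn+\lambda t}$ with $\lambda=g\mu-ic_gq$, the left-hand side acts on $W\in\mathcal W$ as the operator
\[
(\mathcal LW)_m=\ell_mW_m+3(U^2W)_m,\qquad\ell_m=(\lambda-im\omega)^2+\Omega(mk+q)^2 .
\]

Suppose that $|\lambda|+c|q|=o(1)$. Equation~(\ref{Eq:Nonres}) gives $|\ell_m|\gtrsim m^2$ for $|m|\ge3$. These harmonics can be eliminated, which changes the equations for $W_{\pm1}$ by $O(g^2)$. Factorising the sums of squares gives
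\[
\ell_{\pm1}=2\Omega(k)g\,(1+o(1))\big(\mp i\mu\pm\varphi_\pm-1+O(g)\big),
\]
and $3U^2=2\Omega(k)g(2+e^{2i\theta}+e^{-2i\theta})+O(g^2)$. The reduced operator is thus $2\Omega(k)g$ times the matrix
\begin{equation}\label{Eq:B}
B=\begin{pmatrix}1+\varphi_+-i\mu&1\\1&1-\varphi_-+i\mu\end{pmatrix},
\end{equation}
up to relative and additive errors $o(1)$ in each entry. These errors are analytic in $\mu$. With $\zeta=\mu+i(\varphi_++\varphi_-)/2$, we find $\det B=\zeta^2+(1-d)^2-1$.

Consider the band $\mathcal B=\{j\in\mathbb Z:|j-M|\le\delta M\}$, on which $|1-d|\le1/4$ by Eq.~(\ref{Eq:d}). For bounded $\zeta$ we have $|\lambda|+c|q|\lesssim ch$, so the reduction applies. By Rouch\'e's theorem, $\mathcal L$ has a kernel for some $\zeta=\sqrt{1-(1-d)^2}+o(1)$.

The null vector is $(W_1,W_{-1})=(1,d-1+i\zeta)+o(1)$, so that $W(0)=d+i\zeta+o(1)$ stays away from zero. Each $j\in\mathcal B$ therefore gives an exact growing mode with
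\begin{equation}\label{Eq:Modes}
W(0)=1,\qquad\|W\|\lesssim1,\qquad\operatorname{Re}\mu\ge\tfrac34,\qquad\operatorname{Im}\mu=-s_j+O(1),
\end{equation}
where $s_j=\lfloor\varphi_+(j)\rfloor$. We give this mode the label $(j,s_j)\in\mathbb Z^2$, and its complex conjugate the label $(-j,-s_j)$.

In a product of $r\ge2$ such modes, the values of $q$, $\mu$ and the labels add. If the total label is $z=(j,s)$, then
\[
\operatorname{Re}\mu\ge3r/4,\qquad \operatorname{Im}\mu=-s+O(r),\qquad |j|+|s|\lesssim rM.
\]
We claim that the corresponding operator $\mathcal L$ is invertible, with
\begin{equation}\label{Eq:G}
g\|\mathcal L^{-1}\|\lesssim G(z):=\frac1M+\sum_\pm\frac{\mathbf 1_{\mathcal J}(j)}{1+|s-\varphi_\pm(j)|}.
\end{equation}

If $r>M$, each $\ell_m$ is a product of two factors that have real part $\operatorname{Re}\lambda$ and differ by $2i\Omega(mk+q)$. Hence $|\ell_m|\gtrsim gM$. Since $3U^2=O(g)$, a Neumann series proves the claim.

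If $r\le M$, then $|\lambda|+c|q|\lesssim cMh=o(1)$ and Eq.~(\ref{Eq:B}) applies. Its diagonal entries have modulus at least $3/2$, so they dominate the off-diagonal ones. Their moduli are also $\gtrsim r+|s-\varphi_\pm(j)|$. This proves the claim for $j\in\mathcal J$.

The case $r\le M$, $j\notin\mathcal J$ occurs only for $c>N^{-1/2}$. Here we write
\[
g\varphi_+=\int_0^q(\Omega'(k+x)-v)\,dx+O(c/N).
\]
The integrand is never positive. By Eq.~(\ref{Eq:Phi}), the part $|x|\le N^{-\delta}$ alone gives $g|\varphi_\pm|\gtrsim cN^{-3\delta}$. On the other hand, $g|s|\lesssim gM^2\asymp cNh^4\lesssim cN^{-4\delta}$. Thus $|s-\varphi_\pm|\gtrsim M^2$, which completes the proof of Eq.~(\ref{Eq:G}).

\subsection{Dispersive focusing}

We excite all the modes of Eq.~(\ref{Eq:Modes}) and their conjugates with the same coefficient
\[
\eta=M^{-1/2-2\delta}.
\]
At $n=t=0$ they are all in phase, and their sum is $2\eta|\mathcal B|\asymp M^{1/2-2\delta}$. It remains to show that the nonlinear corrections are smaller.

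We seek a solution of Eq.~(\ref{Eq:w}) as a series
\begin{equation}\label{Eq:Series}
w_n(t)=\sum_{|\alpha|\ge1}W_\alpha(\theta)e^{iq_\alpha n+\lambda_\alpha t}.
\end{equation}
The multi-index $\alpha$ counts how often each mode occurs in a product. The terms with $|\alpha|=1$ are those just chosen, and the others are defined recursively by
\[
\mathcal LW_\alpha=-3\epsilon U\sum_{\alpha_1+\alpha_2=\alpha}W_{\alpha_1}W_{\alpha_2}-\epsilon^2\sum_{\alpha_1+\alpha_2+\alpha_3=\alpha}W_{\alpha_1}W_{\alpha_2}W_{\alpha_3}.
\]
The terms occur in complex conjugate pairs or are real. Let $F_r(z)$ be the sum of $\|W_\alpha\|$ over all $\alpha$ of order $r$ and label $z$. Equation~(\ref{Eq:G}) gives, for $r\ge2$,
\begin{equation}\label{Eq:F}
F_r\lesssim G\cdot\Big(\sum_{r_1+r_2=r}F_{r_1}*F_{r_2}+\sum_{r_1+r_2+r_3=r}F_{r_1}*F_{r_2}*F_{r_3}\Big),
\end{equation}
where $*$ is convolution on $\mathbb Z^2$.

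Terms of even and odd order are measured differently. Tile $\mathbb Z^2$ by squares $Q$ of side $\lceil M\rceil$, and set
\[
P_e(j)=M^{\dist(j/M,\,2\mathbb Z)},\qquad P_o(j)=M^{\dist(j/M,\,2\mathbb Z+1)}.
\]
For $f\ge0$, define
\[
\|f\|_e=\sum_zP_e(j)f(z),\qquad\|f\|_o=M^{1/2}\sum_Q\max_{z\in Q}P_o(j)f(z).
\]
By the triangle inequality, the weight of a sum of indices is at most the product of their weights, provided that the parities add up. A translate of a square meets at most four squares. Hence
\begin{equation}\label{Eq:I1}
\|f*f'\|_e\le\|f\|_e\|f'\|_e,\qquad\|f*f'\|_o\le4\|f\|_e\|f'\|_o .
\end{equation}

The function $G$ is even and bounded, and its sum over any square of side $O(M)$ is $O(M\log M)$. Call $j$ \emph{degenerate} if $\dist(q,\pi\mathbb Z)\le h/4$. Since $\pi/h$ is an even integer, a degenerate $j$ has $P_o(j)\ge M^{3/4}$ and $P_e(j)\le M^{1/4}$. The Appendix proves that, for all $z$, $Q_1$ and $Q_2$,
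\begin{equation}\label{Eq:Key}
\sideset{}{^*}\sum_{z_1\in Q_1,\;z_2\in Q_2}G(z_1)G(z_2)G(z_3)\lesssim M\log^4M,\qquad z_3=z-z_1-z_2 .
\end{equation}
The star excludes the terms in which $j_1$, $j_2$ and $j_3$ are all degenerate. The excluded terms sum to $O(M^2\log^2M)$. It follows that
\begin{align}
\|(Gf_1)*(Gf_2)*(Gf_3)\|_o&\lesssim\log^4M\;\|f_1\|_o\|f_2\|_o\|f_3\|_o,\label{Eq:I2}\\
\|G\cdot(f_0*(Gf_1)*(Gf_2))\|_e&\lesssim\log^4M\;\|f_0\|_e\|f_1\|_o\|f_2\|_o.\label{Eq:I3}
\end{align}

For Eq.~(\ref{Eq:I2}), restrict each $f_i$ to one square and bound $P_of_i$ by its maximum there. The convolution is then supported in $O(1)$ squares. The weight ratio $P_o(j)/\prod_iP_o(j_i)$ is at most one, and at most $M^{-5/4}$ for the excluded terms. Equation~(\ref{Eq:Key}) thus gives the factor $M^{1/2}\cdot M\log^4M\cdot M^{-3/2}$, and we sum over the three squares.

For Eq.~(\ref{Eq:I3}), restrict $f_1$ and $f_2$ to squares and $f_0$ to one point $z_0$. Since $G$ is even, Eq.~(\ref{Eq:Key}) applies with $z=-z_0$. The ratio $P_e(j_3)/(P_e(j_0)P_o(j_1)P_o(j_2))$ is again at most one, and at most $M^{-5/4}$ for the excluded terms. The resulting factor is $M\log^4M\cdot M^{-1}$.

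Now let $Z_r=\|F_r\|_e$ for even $r$, and $Z_r=\|F_r/G\|_o$ for odd $r$. The support of $F_1$ lies in $O(1)$ squares, and on it $G\ge1/2$ and $P_o\le M^\delta$. Hence
\[
Z_1\lesssim\eta M^{1/2+\delta}=M^{-\delta}.
\]
Every term in Eq.~(\ref{Eq:F}) is covered by the estimates above. Terms with at most one factor of odd order are covered by Eq.~(\ref{Eq:I1}), and those with three by Eq.~(\ref{Eq:I2}). Terms with two are covered by Eq.~(\ref{Eq:I3}), taking for $f_0$ the unit mass at the origin in the quadratic case. With $\Lambda=C\log^4M\ge1$, we obtain
\[
Z_r\le\Lambda\Big(\sum_{r_1+r_2=r}Z_{r_1}Z_{r_2}+\sum_{r_1+r_2+r_3=r}Z_{r_1}Z_{r_2}Z_{r_3}\Big).
\]
The numbers $\Lambda Z_r$ are therefore majorised by the terms of the power series of the solution of $Y=x+Y^2+Y^3$ that is analytic and vanishes at $x=0$, evaluated at $x=\Lambda Z_1$. Consequently, $Z_r\le Z_1(C'\Lambda Z_1)^{r-1}$, where $\Lambda Z_1\to0$.

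The sum $\sum_zF_r(z)$ is at most $Z_r$ for even $r$, and is $O(Z_rM^{1/2}\log M)$ for odd $r$. Thus
\begin{equation}\label{Eq:Rest}
\sum_{|\alpha|\ge2}\|W_\alpha\|\lesssim M^{1/2-3\delta}\log^9M=o(M^{1/2-2\delta}).
\end{equation}

The series in Eq.~(\ref{Eq:Series}) converges absolutely and uniformly for $t\le0$, and it is $O(e^{3gt/4})$. Its sum solves Eq.~(\ref{Eq:w}) in the sense of distributions, and hence classically. The equation gives the same decay for $\ddot w$, and interpolation gives it for $\dot w$. The solution therefore emerges from the wave. By Eq.~(\ref{Eq:Rest}), $w_0(0)\asymp M^{1/2-2\delta}$, so that
\[
\mathcal A\gtrsim M^{1/2-2\delta}\gtrsim N^{-5\delta/2}\min\{N^{1/2},(N/c)^{1/4}\}.
\]
Replacing $\delta$ by $\delta/3$ proves Theorem~\ref{Thm:2}.

\section{Evolution of random initial conditions}\label{Sec:Rand}

The solutions above have carefully chosen phases, but their amplification is shared by an open set of initial conditions. Take a solution from either theorem, and fix a level $\mathcal A_0$ below its amplification factor. Let $\mathcal V$ be the set of states whose displacements and velocities all differ by less than $\sigma$ from those of the wave at $t=0$. The noise level $\sigma>0$ may be arbitrarily small.

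Let $\mathcal O\subset\mathcal V$ consist of the states whose future motion exceeds $\mathcal A_0\max|U|$ at some oscillator. This set is open by continuous dependence on initial conditions. It is not empty, since it contains the emerging solution at the times $t=-2\pi l/\omega$ for large integers $l$.

The flow preserves volume, and the sets of bounded energy are compact. By Poincar\'e's recurrence theorem, almost every point of $\mathcal O$ returns to $\mathcal O$ at arbitrarily late times. Suppose, then, that the displacements and velocities of the wave are perturbed by independent noise that is uniform on $(-\sigma,\sigma)$. With positive probability, the ring alternates indefinitely between $\mathcal V$ and states with amplification above $\mathcal A_0$. The argument gives no estimate of this probability or of the return times.

\section{Conclusions and outlook}\label{Sec:Con}

We have shown that modulation instability in a cyclic chain of Duffing oscillators produces amplification factors that grow as a power of the number of oscillators. For weak coupling and $N$ divisible by four, the largest factor lies between $\sqrt{N/5}$ and $(1+o(1))\sqrt N$ as the coupling and the amplitude tend to zero. A perfectly tuned nonlinear ring can thus reach the same order of localisation as Whitehead's estimate for a mistuned one. For any fixed coupling, including that of Ref.~\cite{Fontanela}, a factor $N^{1/4-\delta}$ is reached in large rings. All these motions are weakly nonlinear.

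Several questions remain. The thresholds $c_N$ and $N_0$ have not been computed, so the theorems give no numerical bound for the particular case $N=100$, $c=1/3$. At fixed coupling there is a gap between the exponents $1/4$ and $1/2$. We also do not know whether the emerging solutions can be chosen to converge to the wave again as $t\to+\infty$. For applications, the next steps are to estimate the probability of these events and to include damping, forcing and mistuning.

\appendix
\section{Counting estimate}

To prove Eq.~(\ref{Eq:Key}), we expand the three factors $G$. Each $z_i$ ranges over a square of side $O(M)$, and any two of them determine the third. Terms containing a factor of size at most $1/M$ therefore contribute $O(M^{-1}(M\log M)^2)$.

In the remaining terms, $j_i\in\mathcal J$ and $s_i=\lfloor\varphi_i(j_i)\rfloor+\sigma_i$, where each $\varphi_i$ is $\varphi_+$ or $\varphi_-$ and the integers $\sigma_i$ satisfy $|\sigma_i|\le M+1$. Summing $\prod_i(1+|\sigma_i|)^{-1}$ costs $O(\log^3M)$. Put
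\[
\Phi(j_1,j_2)=\varphi_1(j_1)+\varphi_2(j_2)+\varphi_3(j_3),\qquad j_3=j-j_1-j_2 .
\]
It suffices to show that, for each real $Y$, only $O(M\log M)$ admissible pairs $(j_1,j_2)$ satisfy $|\Phi-Y|\le3$. Here admissible means that all $j_i$ lie in $\mathcal J$ and that they are not all degenerate.

Cut the range of $(j_1,j_2)$ into $O(1)$ squares of side $\vartheta M$, where $\vartheta$ is a small constant. Consider a square that contains an admissible pair, and let $q_1^*,q_2^*,q_3^*$ be the offsets of that pair. Set
\[
\rho_*=\max_i|\sin q_i^*|\ge h/5,\qquad S_i=\frac{\sin q_i^*}{\rho_*},\qquad H=\frac{2\pi\chi\rho_*}{Nh^2}\gtrsim\frac1M .
\]
By Eq.~(\ref{Eq:Phi}), throughout the square and for $i=1,2$,
\begin{align*}
\partial_i\Phi&=\chi h^{-2}\big[\cos q_i^*-\cos q_3^*+(O(\vartheta)+o(1))\rho_*^2\big],\\
\nabla^2\Phi&=-H\left[\begin{pmatrix}S_1+S_3&S_3\\S_3&S_2+S_3\end{pmatrix}+O(\vartheta)+o(1)\right].
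\end{align*}
There are two cases.
\begin{enumerate}
\item Suppose that $|\cos q_i^*-\cos q_3^*|\ge\rho_*^2/100$ for some $i$. Then $|\partial_i\Phi|\gtrsim1$ on the square. Each lattice line in that direction contains $O(1)$ solutions, which gives $O(M)$ in total.

\item Otherwise, the values $\sin^2q_i^*$ differ by at most $\rho_*^2/25$, so that $S_i^2\ge24/25$ for all $i$. The determinant $S_1S_2+S_2S_3+S_3S_1$ of the displayed matrix has modulus at least $23/25$. For small $\vartheta$, any two points $x,x'$ of the square then satisfy
\[
|\nabla\Phi(x)-\nabla\Phi(x')|\asymp H|x-x'|.
\]
Only $O(1)$ lattice points have $|\nabla\Phi|\le H$. For $R=1,2,4,\dots$, the set where $RH<|\nabla\Phi|\le2RH$ has diameter $O(R)$. It can be covered by $O(1)$ rectangles inside the square, of side at most $\vartheta R$, on each of which one partial derivative exceeds $RH/2$ in modulus. Such a rectangle meets $O(\min\{R,M\})$ lattice lines in the corresponding direction, and each line contains $O(1+1/(RH))$ solutions. This gives $O(M+1/H)=O(M)$ solutions for each $R$. Since $|\nabla\Phi|/H\lesssim N$, only $O(\log N)=O(\log M)$ values of $R$ occur.
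\end{enumerate}
In both cases the number of solutions is $O(M\log M)$, which proves Eq.~(\ref{Eq:Key}).

\begin{thebibliography}{99}
\bibitem{Hodges} C.~H. Hodges, Confinement of vibration by structural irregularity, J. Sound Vib. 82 (1982) 411--424.
\bibitem{Whitehead} D.~S. Whitehead, Effect of mistuning on the vibration of turbomachine blades induced by wakes, J. Mech. Eng. Sci. 8 (1966) 15--21.
\bibitem{Kivshar} Yu.~S. Kivshar, M. Peyrard, Modulational instabilities in discrete lattices, Phys. Rev. A 46 (1992) 3198.
\bibitem{Daumont} I. Daumont, T. Dauxois, M. Peyrard, Modulational instability: first step towards energy localization in nonlinear lattices, Nonlinearity 10 (1997) 617--630.
\bibitem{Bludov} Yu.~V. Bludov, V.~V. Konotop, N. Akhmediev, Rogue waves as spatial energy concentrators in arrays of nonlinear waveguides, Opt. Lett. 34 (2009) 3015.
\bibitem{Grolet} A. Grolet, N. Hoffmann, F. Thouverez, C. Schwingshackl, Travelling and standing envelope solitons in discrete non-linear cyclic structures, Mech. Syst. Signal Process. 81 (2016) 75--87.
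\bibitem{Fontanela} F. Fontanela, A. Grolet, L. Salles, A. Chabchoub, N. Hoffmann, Dark solitons, modulation instability and breathers in a chain of weakly non-linear oscillators with cyclic symmetry, arXiv:1704.00695.
\bibitem{Akhmediev} N. Akhmediev, A. Ankiewicz, J.~M. Soto-Crespo, Rogue waves and rational solutions of the nonlinear Schr\"odinger equation, Phys. Rev. E 80 (2009) 026601.
\bibitem{Wang} L. Wang, C. Yang, J. Wang, J. He, The height of an $n$th-order fundamental rogue wave for the nonlinear Schr\"odinger equation, arXiv:1703.09624.
\bibitem{Chin} S.~A. Chin, O.~A. Ashour, S.~N. Nikoli\'c, M.~R. Beli\'c, Maximal intensity higher-order Akhmediev breathers of the nonlinear Schr\"odinger equation and their systematic generation, arXiv:1607.04504.
\bibitem{Giannoulis} J. Giannoulis, A. Mielke, The nonlinear Schr\"odinger equation as a macroscopic limit for an oscillator chain with cubic nonlinearities, Nonlinearity 17 (2004) 551--565.
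\bibitem{Schneider} G. Schneider, N. Thorin, About the occurrence of Akhmediev breathers in dispersive systems, arXiv:2611.24514.
\bibitem{Andrade} D. Andrade, The Akhmediev breather for the Dysthe equation and the unstable manifold of the Stokes wave, arXiv:2611.19707.
\bibitem{Kharif} C. Kharif, E. Pelinovsky, Physical mechanisms of the rogue wave phenomenon, Eur. J. Mech. B/Fluids 22 (2003) 603--634.
\bibitem{Cavalcanti} S.~B. Cavalcanti, J.~C. Cressoni, H.~R. da Cruz, A.~S. Gouveia-Neto, Modulation instability in the region of minimum group-velocity dispersion of single-mode optical fibers via an extended nonlinear Schr\"odinger equation, Phys. Rev. A 43 (1991) 6162.
\bibitem{Yang} C.~N. Yang, $\eta$ pairing and off-diagonal long-range order in a Hubbard model, Phys. Rev. Lett. 63 (1989) 2144.
\bibitem{Cappellini} G. Cappellini, S. Trillo, Third-order three-wave mixing in single-mode fibers: exact solutions and spatial instability effects, J. Opt. Soc. Am. B 8 (1991) 824--838.
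\bibitem{Hale} J.~K. Hale, Ordinary Differential Equations, Wiley, New York, 1969.
\bibitem{Bourgain} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, Geom. Funct. Anal. 3 (1993) 107--156.
\bibitem{Iooss} G. Iooss, K. Kirchg\"assner, Travelling waves in a chain of coupled nonlinear oscillators, Commun. Math. Phys. 211 (2000) 439--464.
\end{thebibliography}

\end{document}
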